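# Half-planes: a short proof that a separable Rosenthal compactum need not be $L\Sigma(\le\omega)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Avilés and Krupski answered a question of Kubiś, Okunev and Szeptycki by constructing a separable Rosenthal compactum that is not an $L\Sigma(\le\omega)$-space. We give a one-page proof, directly from the definitions, that the pointwise closure of the half-planes is such a space. The same argument applies to both of their Rosenthal counterexamples.

## 1. Introduction

A compact space is *Rosenthal* if it embeds in the space of Baire class one functions on a Polish space, with the pointwise topology.

A space $K$ is an *$L\Sigma(\le\omega)$-space* if there are a separable metrizable space $M$ and compact metrizable sets $p(z)\subseteq K$, for $z\in M$, such that:

- the sets $p(z)$ cover $K$;
- $p$ is upper semicontinuous, that is, $\{z: p(z)\subseteq V\}$ is open for every open $V\subseteq K$.

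**Previous results.** Kubiś, Okunev and Szeptycki proved that a pointwise compact set of functions on a Polish space is $L\Sigma(\le\omega)$ if each function has only countably many discontinuities [2, Proposition 2.14]. They asked whether all Rosenthal compacta are $L\Sigma(\le\omega)$ [2, Question 7.6]. The main result of Avilés and Krupski [1, Example A] is the negative answer.

**Theorem (Avilés–Krupski).** *There is a separable Rosenthal compactum that is not an $L\Sigma(\le\omega)$-space.*

The only earlier proof I know is theirs. It uses the pointwise closure $KA$ of the open unit discs with rational centres, and has four stages:

1. All points of $KA$ are determined, by a geometric case analysis and the Bourgain–Fremlin–Talagrand theorem.
2. The map sending a disc to its centre is shown to be continuous on $KA$, using that theorem again.
3. The $L\Sigma(\le\omega)$ property is restated in terms of countable closed covers, and Baire's theorem is applied to the centres.
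4. A copy of the split interval is constructed in an intersection of members of the cover.

They also give a non-separable, Corson compact counterexample $KB$, by a separate inductive argument [1, Theorem 4.1].

**What is new.** The contribution of this note is the proof. From [1] I keep the idea of taking the closure of a two-parameter family of plane regions and applying Baire's theorem to the parameters.

The new step is a pigeonhole argument. A compact metrizable family of sets has only countably many clopen subsets, so among uncountably many points there are two that it cannot tell apart. As a result, we never need to identify a limit of our regions or construct a nonmetrizable subspace. We only need to observe that two points on a line can be separated by tilting the line slightly. Using half-planes also makes the Rosenthal property an immediate consequence of convexity.

This removes stages 1, 2 and 4, and the restatement in stage 3. Apart from basic topology, the proof uses only Baire's category theorem and the separation of disjoint convex sets in the plane.

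Section 2 is the complete proof. Section 3, which is not needed for the Theorem, applies the same lemma to $KA$ and $KB$.

## 2. The proof

We identify subsets of a set $X$ with their characteristic functions, and give $2^X$ the product topology. A set *splits* two points if it contains exactly one of them. For fixed $u,v\in X$, the sets that do not split $u,v$ form a clopen subset of $2^X$.

**Lemma.** *Let $(S_\lambda)_{\lambda\in\Lambda}$ be subsets of $X$ indexed by a nonempty complete metric space $\Lambda$. Suppose that for each $\lambda$ there is an uncountable set $E_\lambda\subseteq X$ with the following property:*

> $(*)$ *For any distinct $u,v\in E_\lambda$, every neighbourhood of $\lambda$ contains a nonempty open set $W$ such that $S_\mu$ splits $u,v$ for all $\mu\in W$.*

*Then no subspace $K\subseteq 2^X$ containing all the $S_\lambda$ is an $L\Sigma(\le\omega)$-space.*

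*Proof.* Suppose that $M$ and $p$ witness that $K$ is $L\Sigma(\le\omega)$. Let $\mathcal B$ be a countable base of $M$, and write $p(B)=\bigcup_{z\in B}p(z)$.

Given $\lambda$, choose $z$ with $S_\lambda\in p(z)$. The compact metrizable space $p(z)$ has only countably many clopen subsets, since each is a finite union of members of a countable base. So two of the clopen sets
$$\{S\in p(z):u\in S\},\qquad u\in E_\lambda,$$
coincide. That is, there are distinct $u_\lambda,v_\lambda\in E_\lambda$ that no member of $p(z)$ splits. By upper semicontinuity, $z$ has a neighbourhood $B_\lambda\in\mathcal B$ such that
$$S_\lambda\in p(B_\lambda),\quad\text{and no member of }p(B_\lambda)\text{ splits }u_\lambda,v_\lambda. \tag{1}$$

By Baire's theorem, for some $B\in\mathcal B$ the set $D=\{\lambda:B_\lambda=B\}$ is dense in a nonempty open set $U\subseteq\Lambda$. Pick $\lambda\in D\cap U$. By $(*)$ and density, there is $\mu\in D$ such that $S_\mu$ splits $u_\lambda,v_\lambda$. But $S_\mu\in p(B_\mu)=p(B_\lambda)$, contradicting (1). ∎

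*Proof of the Theorem.* For $(a,b)\in\mathbb R^2$ let
$$H_{a,b}=\{(x,y)\in\mathbb R^2: y<ax+b\}.$$
Let $K$ be the closure of the family of all $H_{a,b}$ in the compact space $2^{\mathbb R^2}$.

**$K$ is separable.** Fix $(a,b)$ and a finite set $F\subseteq\mathbb R^2$. For small $\varepsilon>0$, the line $y=ax+b-\varepsilon$ passes strictly above the points of $F\cap H_{a,b}$ and strictly below the other points of $F$. So does a nearby line with rational coefficients $a',b'$, and then $H_{a',b'}\cap F=H_{a,b}\cap F$. Hence the half-planes with rational coefficients are dense in $K$.

**$K$ is Rosenthal.** A failure of convexity is witnessed by three points, so the convex sets with convex complement form a closed subset of $2^{\mathbb R^2}$. This subset contains every $H_{a,b}$, and hence contains $K$.

Let $S\in K$. If $S$ and its complement are both nonempty, they lie in opposite closed half-planes, by the separation theorem. Each of them is then the union of an open half-plane and a convex subset of its boundary line. In all cases, therefore, $S$ and its complement are $F_\sigma$ sets. This means that $\chi_S$ is of Baire class one.

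**$K$ is not $L\Sigma(\le\omega)$.** Apply the Lemma to the sets $H_{a,b}$, with $\Lambda=\mathbb R^2$ and with $E_{a,b}$ the line $y=ax+b$. Given distinct points $u,v$ on this line, rotate the line about their midpoint through an arbitrarily small nonzero angle. The new line passes strictly above one of the two points and strictly below the other. The same holds for every line with sufficiently close coefficients. This is $(*)$. ∎

**Remark.** The two consequences noted in [1, Remark 3.4] also hold for $K$.

First, $K$ can be represented on a compact metric domain. Indeed, the plane is open in the sphere $\mathbb R^2\cup\{\infty\}$, so every member of $K$ is both $F_\sigma$ and $G_\delta$ in the sphere.

Second, $K$ is not a continuous image of a pointwise compact set of functions with countably many discontinuities on a Polish space. Such a set is $L\Sigma(\le\omega)$ by [2, Proposition 2.14], and this property passes to continuous images by composing $p$ with the map.

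## 3. The original examples

### The space of discs

Let $D(c)$ be the open unit disc with centre $c$, and let $KA$ be the closure of $\{D(q):q\in\mathbb Q^2\}$ in $2^{\mathbb R^2}$. It is compact and separable by definition.

**Proposition 1** ([1, Section 3]). *The space $KA$ is Rosenthal and is not $L\Sigma(\le\omega)$.*

*Proof.* A convex set with convex complement is called a *hemispace*; see [3] for their structure theory. As above, the hemispaces of $\mathbb R^n$ form a compact subset of $2^{\mathbb R^n}$. By the separation theorem, a hemispace other than $\emptyset$ and $\mathbb R^n$ is the union of an open half-space and a hemispace of its boundary hyperplane. By induction on $n$, all hemispaces are $F_\sigma$.

Define $j:\mathbb R^2\to\mathbb R^3$ by $j(w)=(w,|w|^2)$. Each disc
$$D(q)=\{w:|w|^2-2\langle w,q\rangle+|q|^2<1\}$$
is the preimage under $j$ of a half-space. The map $T\mapsto j^{-1}(T)$ from $2^{\mathbb R^3}$ to $2^{\mathbb R^2}$ is continuous. By compactness, every member of $KA$ is the preimage of a hemispace, so it and its complement are $F_\sigma$. Thus $KA$ is Rosenthal.

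For $c\in\Lambda=\mathbb R^2$, choose rational points $q_n\to c$ and let $S_c\in KA$ be any cluster point of the sequence $D(q_n)$. Then $D(c)\subseteq S_c\subseteq\overline{D(c)}$. Let $E_c$ be the unit circle with centre $c$. For distinct $u,v\in E_c$ and $0<\varepsilon<1$, the point $c'=c+\varepsilon(u-v)$ satisfies
$$|u-c'|^2=1-\varepsilon(1-\varepsilon)|u-v|^2<1,\qquad |v-c'|^2=1+\varepsilon(1+\varepsilon)|u-v|^2>1.$$
So $S_\mu$ splits $u,v$ for all $\mu$ near $c'$. Since $\varepsilon$ can be arbitrarily small, $(*)$ holds and the Lemma applies. ∎

### The Corson compact space

Let $KB\subseteq2^{\mathbb R^2}$ consist of the sets $A$ such that:

- $A$ meets each vertical line at most once;
- whenever $x_1<\dots<x_n$ are abscissas of points of $A$, we have $x_{i+1}-x_i\le2^{-i}$ for $1\le i<n$.

**Proposition 2** ([1, Section 4]). *The space $KB$ is a Rosenthal compactum consisting of countable sets, and is not $L\Sigma(\le\omega)$.*

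*Proof.* A failure of either condition is witnessed by finitely many points, so $KB$ is compact. If $A\in KB$, each non-maximal abscissa of $A$ has only finitely many predecessors among the abscissas of $A$. So $A$ is the union of a countable discrete set and at most one point. It is therefore both $F_\sigma$ and $G_\delta$, and $KB$ is Rosenthal.

Call a finite or infinite sequence of points $(x_1,y_1),(x_2,y_2),\dots$ *admissible* if
$$0<x_{i+1}-x_i<2^{-i-1}$$
for all consecutive terms. Every finite admissible sequence extends to an infinite one. Let $\Lambda$ be the set of infinite admissible sequences. It is complete for the metric $2^{-n}$, where $n$ is the first index at which two sequences differ.

For $\lambda=((x_i,y_i))_{i\ge1}\in\Lambda$, let $S_\lambda$ be its set of terms and let $\alpha=\lim x_i$. Then $0<\alpha-x_i<2^{-i}$ for all $i$. For indices $k_1<k_2<\cdots$, this gives $x_{k_{i+1}}-x_{k_i}<2^{-k_i}\le2^{-i}$. Hence $S_\lambda\in KB$.

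Put $E_\lambda=\{\alpha\}\times\mathbb R$, and fix distinct $u,v\in E_\lambda$ and $n\ge1$. Since $\alpha-x_n<2^{-n}$, there is $m>n$ with
$$0<\alpha-x_n<\sum_{i=n}^{m-1}2^{-i-1}.$$
So the first $n$ terms of $\lambda$ extend to an admissible sequence of length $m$ ending in $u$. Its infinite admissible extensions form a nonempty open set $W$ within distance $2^{-n}$ of $\lambda$. For $\mu\in W$, the set $S_\mu$ contains $u$, and so omits $v$, which lies on the same vertical line. Thus $(*)$ holds and the Lemma applies. ∎

## References

[1] A. Avilés and M. Krupski, *Some examples concerning $L\Sigma(\le\omega)$ and metrizably fibered compacta*, arXiv:2307.05271 (2023).

[2] W. Kubiś, O. Okunev and P. J. Szeptycki, *On some classes of Lindelöf $\Sigma$-spaces*, Topology Appl. 153 (2006), 2574–2590.

[3] J.-E. Martínez-Legaz and I. Singer, *The structure of hemispaces in $\mathbb R^n$*, Linear Algebra Appl. 110 (1988), 117–179.
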